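\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Trees and the approximation of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

When a Banach space admits a smooth norm, one may ask whether every equivalent norm can be approximated by smooth ones. One may also ask how little smoothness needs to be assumed in order to obtain a smooth norm at all. This paper deals with both questions for the spaces $\C_0(\Upsilon)$, where $\Upsilon$ is a tree.

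Haydon \cite[Theorem 8.1]{H} proved that $\C_0(\Upsilon)$ has an equivalent Fr\'echet-smooth norm if and only if it has an equivalent $\C^\infty$ norm, and that this happens exactly under the following condition.
\begin{enumerate}
\item[(H)] There is an increasing function $\rho:\Upsilon\to\R$ which has no bad points and is constant on no ever-branching subset.
\end{enumerate}
The terms are recalled in Section 2. The same condition characterizes the existence of a locally uniformly convex norm \cite[Theorem 4.1]{H} and, by a theorem of Fonf, Pallares, Smith and Troyanski \cite[Theorem 10]{FPST}, the existence of a polyhedral norm. For G\^ateaux smoothness see Smith \cite{S}.

These theorems each provide one good norm. On a separable space, the existence of one polyhedral or $\C^k$ norm implies that such norms are dense \cite{DFH,HT}. Much less has been published about non-separable spaces. Bible and Smith \cite{BS} proved that $\C^\infty$ norms and polyhedral norms are dense on $c_0(\Gamma)$. Smith and Troyanski \cite{ST} extended this to certain spaces with symmetric bases and to certain spaces $\C(K)$ of arbitrarily large scattered height. They left open the question of $\C^1$ approximation even for the simplest trees, the ordinals.

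We show that, for every tree satisfying (H), \emph{every} equivalent norm on $\C_0(\Upsilon)$ is a limit of $\C^\infty$ norms and a limit of polyhedral norms. More generally, every continuous convex function on a bounded open convex set is a uniform limit of $\C^\infty$ convex functions. The same holds on all closed subspaces, and for finite products of such trees and of scattered compact lines.

We also weaken the hypothesis of Haydon's theorem. If (H) fails then, under every equivalent norm, $\C_0(\Upsilon)$ contains an isomorph of $c_0$ whose dual has a proper $1$-norming subspace. This has a quantitative consequence. Let $\sigma(x)\in[0,2]$ measure how far the functionals which almost norm $x$ can stay from those which norm it exactly, so that $\sigma=0$ for a Fr\'echet-smooth norm. Then a single norm with $\sup\sigma<1$ is enough to imply (H), and hence all the approximation results above. The constant $1$ is best possible. The main statement is Theorem \ref{main} and the sharpness is Proposition \ref{sharp}.

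The approximation theorem rests on two reductions. A random sampling argument, using the theorem of Vapnik and Chervonenkis \cite{VC}, reduces the problem to suprema of measures whose supports have bounded size. Such a supremum is a maximum over a closed subset of a finite power of the underlying compact space, and we smooth it by transfinite induction. The use of finitely supported approximating functionals has a precedent in \cite{BS,ST}. The use of an operator into $c_0(I)$ to make a supremum locally finite is due to Talagrand \cite{T} and Haydon \cite{H2,H}. For the converse we use Haydon's $\mu$-functions, but a closure argument with antichains replaces the construction in \cite[Section 8]{H}.

\section{Some approximation techniques}

All Banach spaces are real. Let $U$ be a bounded open convex subset of a Banach space $X$. We consider two classes of convex functions on $U$.

The \emph{smooth class} consists of those which can be written, near each point, as $\phi(\xi_1(x),\dots,\xi_n(x))$ with $\xi_j\in X^*$ and $\phi$ of class $\C^\infty$. The \emph{polyhedral class} consists of those which are, near each point, the maximum of finitely many continuous affine functions. Each class contains the continuous affine functions and is stable under sums and positive multiples.

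We write $\G(U)$ for either class and $\A(U)$ for its closure under uniform convergence on $U$. Every statement about $\A(U)$ is made for both choices. We say that $X$ has \emph{property} (A) if, for every such $U$, all continuous convex functions on $U$ belong to $\A(U)$.

\begin{lemma}\label{glue}
Let $p:U\to\R$ be continuous and convex, let $p_i\in\A(U)$ satisfy $p_i\le p$ for $i\in I$, and let $b=(b_i):X\to c_0(I)$ be continuous and affine. Suppose that for each $x\in U$ there is $i$ with $p_i(x)=p(x)$ and $b_i(x)\ne0$. Then $p\in\A(U)$.
\end{lemma}

\begin{proof}
By listing each $p_i$ twice, with $b_i$ and with $-b_i$, we may assume that the hypothesis holds with $b_i(x)>0$. Given $\eps>0$, rescale $b$ so that $\|b(x)\|_\infty\le\eps$ on $U$. For $k\ge1$ choose $g_{i,k}\in\G(U)$ with $p_i-4^{-k}\le g_{i,k}\le p_i$, and put $h_{i,k}=g_{i,k}+2^{-k}b_i$. These functions have three properties.
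\begin{enumerate}
\item[(a)] $h_{i,k}\le p+\eps$.
\item[(b)] Given $\gamma>0$, each point of $U$ has a neighbourhood on which $h_{i,k}\le p+\gamma$ for all but finitely many $(i,k)$.
\item[(c)] For each $x\in U$ there is $i$ such that $4^k(h_{i,k}(x)-p(x))\to\infty$ as $k\to\infty$.
\end{enumerate}
Indeed, (b) holds because $x\mapsto(2^{-k}b_i(x))_{i,k}$ is continuous into $c_0(I\times\mathbb N)$. In (c), for the index $i$ given by the hypothesis, the expression is at least $2^kb_i(x)-1$.

For the polyhedral class take $G=\sup h_{i,k}$. Then $p<G\le p+\eps$. Near any given point some $h_{i,k}$ exceeds $p+\gamma$ for some $\gamma>0$. By (b), $G$ is therefore locally a finite maximum, and so $G\in\G(U)$.

For the smooth class, fix a convex $\C^\infty$ function $\theta$ which vanishes on $(-\infty,0]$ and has positive derivative on $(0,\infty)$. On the open convex set $\{(x,r):x\in U,\ r>p(x)\}$ define
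\[
\Phi(x,r)=\sum_{i,k}\theta\bigl(4^k(h_{i,k}(x)-r)\bigr).
\]
By (b) the sum is locally finite. So $\Phi$ is convex, and is locally a $\C^\infty$ function of $r$ and finitely many functionals. Moreover $\partial\Phi/\partial r<0$ wherever $\Phi>0$.

By (a) we have $\Phi(x,p(x)+\eps)=0$, and by (c) we have $\Phi(x,r)>1$ for $r$ close to $p(x)$. Hence there is a unique $G(x)$ with $\Phi(x,G(x))=1$, and $p<G<p+\eps$. The epigraph of $G$ is the convex set $\{\Phi\le1\}$. The finite-dimensional implicit function theorem now shows that $G\in\G(U)$.
\end{proof}

\begin{corollary}\label{countable}
Let $(p_n)$ be a finite or infinite sequence in $\A(U)$. If $\sup_np_n$ is continuous and the supremum is attained at every point, then $\sup_np_n\in\A(U)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{glue} with the constant functions $b_n=2^{-n}$.
\end{proof}

A norm is \emph{polyhedral} if every finite-dimensional section of its unit ball is a polytope. Limits of norms are taken uniformly on bounded sets, and smoothness of a norm always refers to non-zero points.

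\begin{lemma}\label{norms}
If $X$ has property {\rm(A)}, then every equivalent norm on $X$ is a limit of $\C^\infty$ norms which depend locally on finitely many functionals. It is also a limit of polyhedral norms.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the given norm, let $U=\{\|x\|<2\}$ and let $0<\eps<\frac12$. Choose $G\in\G(U)$ within $\eps$ of $\|\cdot\|$. After averaging $G(x)$ and $G(-x)$ we may suppose that $G$ is even. The set $B=\{x\in U:G(x)\le1\}$ is closed, convex and symmetric, and it lies between the balls of radii $1-\eps$ and $1+\eps$. Consider its Minkowski functional.

In the smooth case $G'(y)y\ge G(y)-G(0)>0$ whenever $G(y)=1$. So the implicit function theorem applies to the equation $G(x/\lambda)=1$. In the polyhedral case, a finite-dimensional section of $B$ is compact and coincides with a polyhedron near each of its points. It therefore has only finitely many extreme points.
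\end{proof}

We turn to weak forms of smoothness. For $x\ne0$ put $J(x)=\{\xi\in B_{X^*}:\xi(x)=\|x\|\}$ and
\[
\sigma(x)=\lim_{\delta\downarrow0}\ \sup\{\dist(\xi,J(x)):\xi\in B_{X^*},\ \xi(x)>\|x\|-\delta\}.
\]
By \v Smulyan's criterion \cite[I.1.4]{DGZ}, the norm is Fr\'echet-differentiable at $x$ exactly when $\sigma(x)=0$ and $J(x)$ is a singleton. The condition $\sigma(x)=0$ on its own is equivalent to strong subdifferentiability at $x$ \cite{FP}.

A \emph{norming subspace} of a dual space $Y^*$ is a closed subspace whose unit ball determines the norm of $Y$ exactly. A \emph{boundary} of $Y$ is a subset of $B_{Y^*}$ on which every $y\in Y$ attains its norm. Simons' theorem \cite{Si} states that, for a boundary $B$ and a bounded sequence $(y_n)$ in $Y$,
\[
\sup_{\xi\in B}\limsup_n\xi(y_n)=\sup_{\xi\in B_{Y^*}}\limsup_n\xi(y_n).
\]
The next lemma is a quantitative form of an argument of Godefroy; see \cite{G,GMZ}.

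\begin{lemma}\label{simons}
Suppose that $\sup_{x\ne0}\sigma(x)<1$ on $X$, and let $Y$ be a closed subspace of $X$ with separable dual. Then $Y^*$ has no proper norming subspace.
\end{lemma}

\begin{proof}
Fix $\kappa$ with $\sup\sigma<\kappa<1$. Suppose that $z\in Y^{**}$ has norm $1$ and vanishes on a norming subspace $N$.

Let $y\in Y$ be non-zero. Choose $\xi\in B_N$ with $\xi(y)$ close to $\|y\|$, and extend $\xi$ to $X$ without increasing its norm. If $\xi(y)$ is close enough to $\|y\|$, the extension is within $\kappa$ of some $\zeta\in J(y)$. Then $z(\zeta|_Y)\le\kappa$. Thus $\{\xi\in B_{Y^*}:z(\xi)\le\kappa\}$ is a boundary of $Y$.

Since $Y^*$ is separable, $z$ is the weak* limit of a bounded sequence in $Y$. Simons' theorem now gives $\|z\|\le\kappa$, a contradiction.
\end{proof}

\section{Some preliminaries about trees}

We use the notation of \cite{H}, whose results are quoted with the numbering of the arXiv version. A tree is a non-empty partially ordered set $(\Upsilon,\preccurlyeq)$ in which each set $(0,t]=\{s:s\preccurlyeq t\}$ is well-ordered. It carries the coarsest topology for which these sets are open and closed. As in \cite{H}, all trees are Hausdorff, so that the sets $(0,t]$ are compact and $\Upsilon$ is locally compact and scattered.

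We write $(s,t]=(0,t]\setminus(0,s]$ and $(t,\infty)=\{u:u\succ t\}$, and define $[t,\infty)$ similarly. The set of immediate successors of $t$ is $t^+$. The minimal elements of a set $V\subseteq\Upsilon$ form an antichain $\min V$. The functions $e_t=\one_{(0,t]}$ span a dense subspace of $\C_0(\Upsilon)$.

A point $t$ is \emph{bad} for an increasing function $\rho:\Upsilon\to\R$ if there are distinct $v_n\in t^+$ with $\rho(v_n)\to\rho(t)$. A non-empty set $\Gamma\subseteq\Upsilon$ is \emph{ever-branching} if each of its points lies below two incomparable points of $\Gamma$.

We shall use (H) only through the following result. It is contained in Lemmas 4.3 and 4.4 of \cite{H} and the paragraph after them.

\begin{proposition}[Haydon]\label{S}
If $\Upsilon$ satisfies {\rm(H)}, there is a bounded linear operator $S:\C_0(\Upsilon)\to c_0(\Upsilon)$ such that, whenever $f(t)\ne0$, we have $(Sf)(u)\ne0$ for some $u\succcurlyeq t$.
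\end{proposition}

\section{Reducible spaces}

In this section we prove an approximation theorem for a class of compact spaces which is stable under finite products. This stability is needed even to deal with a single tree.

A \emph{reduction} of a non-empty compact Hausdorff space $K$ consists of a point $a\in K$, a family $(K_i)_{i\in I}$ of non-empty clopen subsets of $K$ not containing $a$, and a bounded linear operator $T:\C(K)\to c_0(I)$, such that
\[
f(t)\ne f(a)\quad\Longrightarrow\quad t\in K_i\text{ and }(Tf)(i)\ne0\text{ for some }i\in I.
\]
Since $\C(K)$ separates points, the sets $K_i$ then cover $K\setminus\{a\}$.

By recursion on the ordinal $\alpha$, we call $K$ \emph{reducible of rank at most $\alpha$} if it has a reduction in which every $K_i$ is reducible of rank less than $\alpha$. The spaces of rank $0$ are the singletons, for which $I=\emptyset$. By induction a reducible space is scattered, so that $\C(K)^*=\ell_1(K)$.

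A family $\B$ of sets is a \emph{VC class} if there is $d$ such that $\B$ has at most $(n+2)^d$ distinct traces on any set of $n$ points. We call $K$ \emph{VC-generated} if the indicator functions of some VC class of clopen sets span a dense subspace of $\C(K)$.

\begin{theorem}\label{general}
If $K$ is reducible and VC-generated, then every closed subspace of $\C(K)$ has property {\rm(A)}.
\end{theorem}

We begin with products.

\begin{lemma}\label{product}
If $K$ and $L$ are reducible, so is $K\times L$. If they are VC-generated, so is $K\times L$.
\end{lemma}

\begin{proof}
For the second assertion take the products of sets from the two classes. The numbers of traces at most multiply.

For the first we use induction on the pair of ranks, ordered lexicographically. Let $(a,(K_i)_{i\in I},T)$ and $(a',(L_j)_{j\in J},T')$ be reductions witnessing these ranks. For $f\in\C(K\times L)$ put
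\[
f_i(v)=\bigl(Tf(\cdot,v)\bigr)(i)\qquad(v\in L).
\]
The map $v\mapsto Tf(\cdot,v)$ is continuous from $L$ into $c_0(I)$, and so has compact range. Hence $f_i\in\C(L)$ and $(\|f_i\|_\infty)_i\in c_0(I)$. The three families of coordinates
\[
\bigl(T'f(a,\cdot)\bigr)(j),\qquad f_i(a'),\qquad (T'f_i)(j)
\]
therefore define a bounded operator into $c_0(J\sqcup I\sqcup(I\times J))$. Attach the set $K\times L_j$ to a coordinate of the first kind, and the set $K_i\times L$ to one of the second or third kind. These sets are reducible by the inductive hypothesis, and they omit $(a,a')$.

Suppose that $f(u,v)\ne f(a,a')$. If $f(a,v)\ne f(a,a')$, then a coordinate of the first kind, with $v\in L_j$, is non-zero. Otherwise $f(u,v)\ne f(a,v)$, and there is $i$ with $u\in K_i$ and $f_i(v)\ne0$. In that case either $f_i(a')\ne0$, or $f_i(v)\ne f_i(a')$ and hence $T'f_i\ne0$. So we have a reduction of $K\times L$.
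\end{proof}

\begin{lemma}\label{closed}
Let $K$ be reducible, let $F\subseteq K$ be closed and non-empty, and let $R:X\to\C(K)$ be a bounded linear operator. Then $p(x)=\max_{t\in F}(Rx)(t)$ belongs to $\A(U)$ for every bounded open convex $U\subseteq X$.
\end{lemma}

\begin{proof}
We use induction on the rank of $K$. Let $(a,(K_i),T)$ be a reduction witnessing the rank, and consider only those $i$ for which $K_i$ meets $F$. By the inductive hypothesis, the functions $p_i(x)=\max_{F\cap K_i}Rx$ belong to $\A(U)$.

If $a\notin F$, then finitely many $K_i$ cover $F$, and Corollary \ref{countable} applies.

If $a\in F$, put $b_i(x)=(TRx)(i)$. Add one more index $*$, with $p_*(x)=(Rx)(a)$ and $b_*=1$. Given $x$, either $p(x)=p_*(x)$, or the maximum is attained at a point $t\in F$ with $(Rx)(t)\ne(Rx)(a)$. In the latter case $t\in K_i$ for some $i$ with $b_i(x)\ne0$, and $p_i(x)=p(x)$. So Lemma \ref{glue} applies.
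\end{proof}

\begin{lemma}\label{finite}
Let $K$ be reducible and let $U$ be a bounded open convex subset of a closed subspace of $\C(K)$. Let $W$ be a non-empty bounded subset of $\ell_1(K)\times\R$, and suppose that $\#\supp\xi\le m$ for all $(\xi,c)\in W$. Then $p(f)=\sup_{(\xi,c)\in W}(\xi(f)+c)$ belongs to $\A(U)$.
\end{lemma}

\begin{proof}
Write each $\xi$ as $\sum_{j=1}^m\lambda_j\delta_{t_j}$, with the $t_j$ distinct where $\lambda_j\ne0$. The vectors $(\lambda_1,\dots,\lambda_m,c)$ form a bounded set. Replacing them by nearby members of a suitable finite set changes $p$ by an arbitrarily small amount, uniformly on $U$. Thus $p$ is a uniform limit of finite maxima of functions of the form
\[
f\mapsto c+\sup_{(t_1,\dots,t_m)\in F}\ \sum_{j=1}^m\lambda_jf(t_j),\qquad F\subseteq K^m.
\]
We may replace $F$ by its closure. Since $K^m$ is reducible, Lemma \ref{closed} and Corollary \ref{countable} finish the proof.
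\end{proof}

We shall need the following case of the Vapnik--Chervonenkis theorem \cite{VC}. Given a VC class $\B$ on $K$ and $\kappa>0$, there is $m$ with the following property. For every probability measure $\zeta\in\ell_1(K)$, the empirical measure $\zeta_m$ of $m$ independent samples from $\zeta$ satisfies
\[
\sup_{B\in\B}|\zeta_m(B)-\zeta(B)|\le\kappa
\]
with probability greater than $1-\kappa$.

The point of the next lemma is that its last inequality has no error term.

\begin{lemma}\label{sample}
Given a VC class $\B$ on a compact space $K$ and $0<\eta\le1$, there is $m$ with the following property. Whenever $\zeta\in\ell_1(K)$, $\|\zeta\|_1\le1$ and $f\in\C(K)$, there is $\zeta'\in\ell_1(K)$ such that
\[
\#\supp\zeta'\le m,\quad\|\zeta'\|_1\le\|\zeta\|_1,\quad\sup_{B\in\B}|\zeta'(B)-\zeta(B)|\le\eta,\quad\zeta'(f)\ge\zeta(f).
\]
\end{lemma}

\begin{proof}
We may treat the positive and negative parts of $\zeta$ separately, using $f$ and $-f$ respectively. So it is enough to consider a probability measure $\zeta$.

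Put $\kappa=\eta/2$ and take the sample size $m$ given above. Let $f$ attain its maximum at $t$, and put $g=f(t)-f\ge0$. The random variable $\zeta_m(g)$ is non-negative with mean $\zeta(g)$. By Markov's inequality, $(1-\kappa)\zeta_m(g)\le\zeta(g)$ with probability at least $\kappa$. Hence some sample satisfies both this inequality and the Vapnik--Chervonenkis estimate.

For such a sample let $\zeta'=(1-\kappa)\zeta_m+\kappa\delta_t$. This is a probability measure on at most $m+1$ points, and it is within $2\kappa$ of $\zeta$ on $\B$. Finally $\zeta'(g)\le\zeta(g)$, which says that $\zeta'(f)\ge\zeta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\B$ be a generating VC class, and let $m_n$ be given by Lemma \ref{sample} with $\eta=1/n$. Let $U$ be a bounded open convex subset of a closed subspace $X$, with $\|f\|_\infty\le M$ on $U$. Let $p:U\to\R$ be continuous and convex, and fix $0<\eps\le1$.

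Define $W_n$ to be the set of pairs $(\xi',c)\in\ell_1(K)\times[-n,n]$ such that $\#\supp\xi'\le n+m_n$ and such that some $\xi\in\ell_1(K)$ satisfies
\[
\|\xi\|_1\le n,\quad \xi+c\le p\text{ on }U,\quad\|\xi'-\xi\|_1\le2\eps,\quad\sup_{B\in\B}|\xi'(B)-\xi(B)|\le1/n.
\]
Whenever $W_n\ne\emptyset$, put $p_n(f)=\sup_{W_n}(\xi'(f)+c)$. Then $p_n\in\A(U)$ by Lemma \ref{finite}, and $p_n\le p+2\eps M$.

Fix $f\in U$. If $f$ is within $\gamma$ of a finite sum $\sum\alpha_j\one_{B_j}$ with $B_j\in\B$, then
\[
p_n(f)\le p(f)+2\eps\gamma+n^{-1}\sum|\alpha_j|.
\]
Hence $\limsup_np_n(f)\le p(f)$.

On the other hand, take a subgradient of $p$ at $f$ and extend it to $\C(K)$. This gives $\xi\in\ell_1(K)$ and $c\in\R$ with $\xi+c\le p$ on $U$ and $\xi(f)+c=p(f)$. Write $\xi=\xi_0+\zeta$, where $\xi_0$ has finite support and $\|\zeta\|_1\le\eps$. For each large $n$, Lemma \ref{sample} provides $\zeta'$ with $(\xi_0+\zeta',c)\in W_n$ and $\zeta'(f)\ge\zeta(f)$. Thus $p_n(f)\ge p(f)$ for all large $n$.

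The last two paragraphs show that the supremum $q=\sup_np_n$ is attained at every point, and that $p\le q\le p+2\eps M$. Being convex and locally bounded above, $q$ is continuous. So $q\in\A(U)$ by Corollary \ref{countable}. Since $\eps$ was arbitrary, $p\in\A(U)$.
\end{proof}

\section{Smooth and polyhedral approximation on trees}

We can now state the main result.

\begin{theorem}\label{main}
For a tree $\Upsilon$ the following are equivalent:
\begin{enumerate}
\item $\Upsilon$ satisfies {\rm(H)};
\item every closed subspace of $\C_0(\Upsilon)$ has property {\rm(A)};
\item every equivalent norm on $\C_0(\Upsilon)$ is a limit of $\C^\infty$ norms which depend locally on finitely many functionals, and is also a limit of polyhedral norms;
\item $\C_0(\Upsilon)$ has an equivalent norm for which $\sup_{x\ne0}\sigma(x)<1$;
\item $\C_0(\Upsilon)$ has an equivalent norm under which no subspace isomorphic to $c_0$ has a proper norming subspace in its dual.
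\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) is Lemma \ref{norms}. We have (3)$\Rightarrow$(4) by \v Smulyan's criterion, and (4)$\Rightarrow$(5) by Lemma \ref{simons}. We prove (5)$\Rightarrow$(1) in Section 5. The implication (1)$\Rightarrow$(2) follows from Theorem \ref{general} and the next proposition, in which a \emph{compact line} means a linearly ordered set that is compact in its order topology.

\begin{proposition}\label{examples}
The following spaces are reducible and VC-generated:
\begin{enumerate}
\item[(i)] every scattered compact line;
\item[(ii)] the one-point compactification of a tree satisfying {\rm(H)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $K$ be a scattered compact line. Its clopen initial segments form a chain, and hence a VC class. Since $K$ is totally disconnected, their indicator functions span a dense subspace of $\C(K)$.

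Let $K^{(\alpha)}$ be the last non-empty derived set of $K$. We prove reducibility by induction on $(\alpha,\#K^{(\alpha)})$, ordered lexicographically. Fix $a\in K^{(\alpha)}$, and let $I$ be the set of pairs $i=(s,s')$ of consecutive points $s<s'$ of $K$. Such a pair divides $K$ into two clopen intervals. Let $K_i$ be the one which omits $a$; it is reducible by the inductive hypothesis.

Put $(Tf)(i)=f(s')-f(s)$. The operator $T$ takes values in $c_0(I)$, as one sees by applying it to indicators of clopen initial segments. Suppose that $f(t)\ne f(a)$, say with $t<a$. Since $f(K)$ is countable, there is $r\notin f(K)$ between $f(t)$ and $f(a)$. The sets $\{f<r\}$ and $\{f>r\}$ split $[t,a]$ into two non-empty clopen parts. The least point $s'$ of the part not containing $t$ has an immediate predecessor $s$, which lies in the other part. For $i=(s,s')$ we have $t\in K_i$ and $(Tf)(i)\ne0$.

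(ii) Let $K=\Upsilon\cup\{\infty\}$. The sets $(0,u]$, together with $K$, have at most $n+2$ traces on $n$ points, because a non-empty trace of $(0,u]$ is determined by its greatest element. Their indicators span a dense subspace of $\C(K)$.

Take $a=\infty$, $K_u=(0,u]$ for $u\in\Upsilon$, and $Tf=S\bigl((f-f(\infty))|_\Upsilon\bigr)$. This is a reduction by Proposition \ref{S}, and each $K_u$ is reducible by (i).
\end{proof}

\begin{corollary}
Let $L$ be a finite product of trees and scattered compact lines. If $\C_0(L)$ has an equivalent Fr\'echet-smooth norm, or merely one with $\sup\sigma<1$, then every tree among the factors satisfies {\rm(H)}. Conversely, if these trees satisfy {\rm(H)}, then every closed subspace of $\C_0(L)$ has property {\rm(A)}.
\end{corollary}

\begin{proof}
If $\Upsilon$ is a factor, then $\C_0(\Upsilon)$ embeds in $\C_0(L)$. So the first assertion follows from Lemma \ref{simons} and the implication (5)$\Rightarrow$(1). For the converse, $\C_0(L)$ is a closed subspace of $\C(K)$, where $K$ is a finite product of spaces from Proposition \ref{examples}. Now apply Lemma \ref{product} and Theorem \ref{general}.
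\end{proof}

\section{Norming subspaces}

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Suppose that $\Upsilon$ fails {\rm(H)}, and let $\|\cdot\|$ be an equivalent norm on $\C_0(\Upsilon)$. Then there is a subspace $Y$ isomorphic to $c_0$ such that $(Y,\|\cdot\|)^*$ has a proper norming subspace.
\end{proposition}

\begin{proof}
Let $Z_t$ be the subspace of functions which vanish off $(t,\infty)$. For $y\in\C_0(\Upsilon)$ define
\[
\mu_y(t)=\dist(y+e_t,Z_t),
\]
the distance being computed with $\|\cdot\|$. If $t\preccurlyeq u$ then $e_u+Z_u\subseteq e_t+Z_t$, so $\mu_y$ is increasing.

\smallskip
\emph{A countable family of antichains.} Let $\{E_n:n\ge1\}$ be a countable family of antichains which contains $\min\Upsilon$ and is closed under the following two operations.
\begin{enumerate}
\item[(i)] Given $A$, form $A^+=\bigcup_{t\in A}t^+$.
\item[(ii)] Given $A_1,\dots,A_l$ and rationals $c_1,\dots,c_l,q$, form $\min V$. Here $V$ is the set of all $v$ such that $(0,v]$ meets each $A_j$, say in $s_j$, and $\mu_y(v)>q$ for $y=\sum c_je_{s_j}$.
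\end{enumerate}
In (ii) the points $s_j$ are unique, and $V$ is closed upwards. Define an increasing function by
\[
\rho(t)=\sum\{2^{-n}:E_n\cap(0,t]\ne\emptyset\}.
\]
Since (H) fails, $\rho$ has a bad point or is constant on an ever-branching set. In either case there are a point $u$ and finite antichains $H_k\subseteq(u,\infty)$ such that
\[
\#H_k\to\infty,\qquad\max_{v\in H_k}\rho(v)\to\rho(u),\qquad x_k:=\frac1{\#H_k}\sum_{v\in H_k}e_v\ \text{ converges in norm.}
\]
Indeed, if $u$ is bad, as witnessed by $(v_n)$, take $H_k=\{v_{k+1},\dots,v_{2k}\}$; then $x_k\to e_u$. If $\rho$ is constant on an ever-branching set $\Gamma$, start from any $u\in\Gamma$ and repeatedly replace each point by two incomparable points of $\Gamma$ above it. Then $\#H_k=2^k$ and $\|x_{k+1}-x_k\|_\infty\le2^{-k}$.

Let $x=\lim x_k$. We have $0\le x\le1$ and $x-e_u\in Z_u$.

If $E_n$ meets $(u,v]$, then it misses $(0,u]$, and so $\rho(v)\ge\rho(u)+2^{-n}$. Consequently
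\begin{equation}\tag{$*$}
\text{for each $n$ and all large $k$,}\quad E_n\cap(u,v]=\emptyset\ \text{ for every }v\in H_k.
\end{equation}
Put $D=(0,u]\cap\bigcup_nE_n$, which is countable and non-empty. By (i) and $(*)$ we have $u\notin D$. By (i) again, $D$ has no greatest element. Fix a strictly increasing sequence $(t_n)$ which is cofinal in $D$.

\smallskip
\emph{Claim.} If $y=\sum c_je_{s_j}$ with $s_j\in D$ and $c_j$ rational, then
\[
\lim_n\mu_y(t_n)=\mu_y(u)=\|y+x\|.
\]

Choose members $A_j$ of our family with $s_j\in A_j$. For rational $q$ let $V_q$ be the corresponding set in (ii).

If $q<\mu_y(u)$, then $u\in V_q$. So $(0,u]$ contains a point $s$ of $\min V_q$. This point lies in $D$ and satisfies $\mu_y(s)>q$. The first equality follows.

If $q>\mu_y(u)$, then $V_q$ misses $(0,u]$. Applying $(*)$ to $\min V_q$, we find that $\mu_y(v)\le q$ for all $v\in H_k$ once $k$ is large. For these $v$ choose $g_v\in Z_v$ with $\|y+e_v+g_v\|<q+1/k$. The $g_v$ are uniformly bounded, and for $v\in H_k$ they have disjoint supports. Their average over $H_k$ therefore tends to $0$. By averaging we obtain $\|y+x\|\le q$, and hence $\|y+x\|\le\mu_y(u)$. The reverse inequality holds because $x-e_u\in Z_u$. This proves the claim.

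\smallskip
\emph{The subspace.} Put $h_n=x-e_{t_n}\in Z_{t_n}$. Since $\mu_y(t_n)=\dist(y+x,Z_{t_n})$, the claim says that
\begin{equation}\tag{$**$}
\dist(w,Z_{t_n})\to\|w\|
\end{equation}
when $w=y+x$. The set of $w$ satisfying $(**)$ is closed and is stable under scalar multiplication. So it contains the closed span of $x$ and the $e_{t_n}$. In particular it contains the closed span $Y$ of the $h_n$.

The function $h_n$ vanishes on $(0,t_n]$ and agrees with $x$ elsewhere. Hence
\[
\Bigl\|\sum_{n\le m}a_nh_n\Bigr\|_\infty=\max_{k\le m}|a_1+\dots+a_k|.
\]
Thus $Y$ is isomorphic to the space of convergent sequences, and so to $c_0$.

Let $N=\{\xi\in Y^*:\xi(h_n)\to0\}$. This closed subspace contains the restriction of any functional which vanishes on some $Z_{t_n}$. It is therefore norming, by $(**)$ and the Hahn--Banach theorem. It is proper because $h_n(u)=1$ for all $n$.
\end{proof}

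\section{Examples}

We show that the constant $1$ in Theorem \ref{main}(4) cannot be increased, and that the domains in property (A) have to be bounded.

Let $\Lambda$ be the tree of injections from countable ordinals into $\omega$ with co-infinite range, ordered by extension. Every increasing real function on $\Lambda$ has a bad point \cite[Remark 10.3]{H}, so $\Lambda$ fails (H).

\begin{proposition}\label{sharp}
For every $\eta>0$ there is an equivalent norm on $\C_0(\Lambda)$ such that $\sigma(x)\le1+\eta$ for all $x\ne0$.
\end{proposition}

\begin{proof}
With the convention $f(\infty)=0$, put
\[
\nu(f)=\sup\{|f(s)-f(t)|:s\in\Lambda,\ s\preccurlyeq t\in\Lambda\cup\{\infty\}\}.
\]
The dual norm on $\ell_1(\Lambda)$ satisfies $\frac12\|\xi\|_1\le\nu^*(\xi)\le\|\xi\|_1$. Also $\nu^*(\delta_s-\delta_t)\le1$ whenever $s\preccurlyeq t$.

Let $A_j$ be the set of elements of $\Lambda$ which have a last value and whose last value is $j$. By injectivity, $A_j$ is an antichain. For $F\subseteq A_j$ let $F^-$ be the set of immediate predecessors of points of $F$. For $n,k\ge1$ define
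\[
q_{j,n,k}(\xi)=\sup_{F\subseteq A_j,\ \#F\le n}\Bigl[\sum_{v\in F}|\xi|([v,\infty))+\frac1k|\xi|(\Lambda\setminus F^-)\Bigr]\le2\|\xi\|_1.
\]
Suprema of this kind are modelled on \cite[Proposition 1.2]{H}. The seminorm $\xi\mapsto|\xi|(V)$ is weak* lower semicontinuous when $V$ is open, and hence so is each $q_{j,n,k}$. Enumerate these seminorms, together with $\|\cdot\|_1$, as $q_1,q_2,\dots$. Then
\[
\|\xi\|^*=\nu^*(\xi)+\frac\eta4\sum_i2^{-i}q_i(\xi)
\]
is dual to an equivalent norm on $\C_0(\Lambda)$, and $\nu^*\le\|\cdot\|^*\le(1+\eta)\nu^*$.

Let $(\xi_\alpha)$ be a net in the new dual ball which converges weak* to $\xi$, with $\|\xi\|^*=1$. We shall prove that
\begin{equation}\tag{$\dagger$}
\limsup_\alpha\nu^*(\xi_\alpha-\xi)\le\nu^*(\xi).
\end{equation}
This gives $\limsup\|\xi_\alpha-\xi\|^*\le1+\eta$. That is enough, because a sequence in the dual ball which norms $x$ in the limit has a subnet converging weak* to a point of $J(x)$.

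By lower semicontinuity, $q_i(\xi_\alpha)\to q_i(\xi)$ for each $i$. In particular $\|\xi_\alpha\|_1\to\|\xi\|_1$. It follows that $\limsup|\xi_\alpha(r)|\le|\xi(r)|$ for each point $r$, since $\Lambda\setminus\{r\}$ is open.

We first show that $|\xi_\alpha(s)|\to|\xi(s)|$ whenever $s\prec t$ and $\xi(t)\ne0$. Let $v$ be the point of $s^+\cap(0,t]$, and let $v\in A_j$. Put
\[
F=\{w\in A_j:|\xi|([w,\infty))\ge|\xi|([v,\infty))\}.
\]
This set is finite, of size $n$ say. Among the subsets of $A_j$ of size at most $n$, it maximizes the first sum in $q_{j,n,k}(\xi)$, and it does so by a positive margin. For large $k$ the supremum defining $q_{j,n,k}(\xi)$ is therefore attained at $F$. Since $q_{j,n,k}(\xi_\alpha)\to q_{j,n,k}(\xi)$, lower semicontinuity of the individual terms gives
\[
|\xi_\alpha|(\Lambda\setminus F^-)\to|\xi|(\Lambda\setminus F^-).
\]
Hence $|\xi_\alpha|(F^-)\to|\xi|(F^-)$. Together with the upper estimate at each point, this gives convergence at every point of $F^-$, and in particular at $s$.

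Now let $\eps>0$, and choose a finite set $E\subseteq\supp\xi$ with $|\xi|(\Lambda\setminus E)<\eps$. Let $E_1$ consist of those points of $E$ which are maximal in $\supp\xi$; it is an antichain. Choose disjoint compact open intervals $I_t$ $(t\in E)$, with $t$ the greatest element of $I_t$. We take them so short that no chain meets two of the intervals $I_t$ with $t\in E_1$. The function $f=\sum_{t\in E_1}\operatorname{sign}\xi(t)\,\one_{I_t}$ then has $\nu(f)\le1$, and so
\[
\sum_{t\in E_1}|\xi(t)|\le\nu^*(\xi)+\eps.
\]

For $\zeta\in\ell_1(\Lambda)$ put $P\zeta=\sum_{t\in E}\zeta(I_t)\delta_t$. Then $P\xi_\alpha\to P\xi$ in norm. Since $\nu^*(\delta_s-\delta_t)\le1$ for $s\in I_t$, we also have $\nu^*(\zeta-P\zeta)\le|\zeta|(\Lambda\setminus E)$. Finally, the convergence at the points of $E\setminus E_1$ shows that
\[
\limsup_\alpha|\xi_\alpha|(\Lambda\setminus E)\le\eps+\sum_{t\in E_1}|\xi(t)|.
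\]
Combining these estimates gives $\limsup\nu^*(\xi_\alpha-\xi)\le\nu^*(\xi)+3\eps$, which proves $(\dagger)$.
\end{proof}

\begin{proposition}
There are a tree $\Delta$ satisfying {\rm(H)} and a continuous seminorm $p$ on $\C_0(\Delta)$ such that $G-p$ is unbounded for every Fr\'echet-differentiable convex function $G$ on $\C_0(\Delta)$.
\end{proposition}

\begin{proof}
By \cite[Propositions 10.6 and 10.7]{H}, $\Lambda$ is a closed subset of a tree $\Delta$ satisfying (H). Let $Q:\C_0(\Delta)\to\C_0(\Lambda)$ be the restriction map, which is a quotient map, and put $p(f)=\|Qf\|_\infty$.

Suppose that $G-p$ is bounded. Then $G$ is bounded, and hence constant, on each line parallel to $\ker Q$. So $G=G_1\circ Q$, where $G_1$ is convex, Fr\'echet-differentiable and within a constant of $\|\cdot\|_\infty$. As in Lemma \ref{norms}, a large sublevel set of the even part of $G_1$ is the unit ball of an equivalent Fr\'echet-smooth norm on $\C_0(\Lambda)$. This contradicts Theorem \ref{main}.
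\end{proof}

\section{Open problems}

Theorem \ref{main} covers all closed subspaces of $\C_0(\Upsilon)$ when $\Upsilon$ satisfies (H). For other trees it does not say which subspaces are well behaved, and we have not been able to settle this.

\begin{problem}
Let $X$ be a closed subspace of $\C_0(\Upsilon)$, where $\Upsilon$ is an arbitrary tree. If $X$ has an equivalent Fr\'echet-smooth norm, must it have property (A)?
\end{problem}

Theorem \ref{main} and Proposition \ref{sharp} identify the critical value of $\sup\sigma$ as $1$, but do not decide what happens at that value.

\begin{problem}
If $\C_0(\Upsilon)$ has an equivalent norm with $\sigma(x)\le1$ for all $x\ne0$, must $\Upsilon$ satisfy (H)?
\end{problem}

\end{document}
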